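\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Sym}{\mathrm{Sym}(n)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\large\bf A short proof of Hessian estimates for fully nonlinear elliptic
equations with relaxed convexity and oblique boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
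\maketitle

\begin{abstract}
We give a short proof of the global $W^{2,p}$ estimate, $n\le p<\infty$, of Bessa,
da Silva, Frederico and Ricarte for viscosity solutions of
\[
\left\{\begin{array}{rclcl}
F(D^2u,Du,u,x)&=&f&\text{in}&\Omega,\\
\beta\cdot Du+\gamma u&=&g&\text{on}&\partial\Omega,
\end{array}\right.
\]
when the recession operator of $F$ has $C^{1,1}$ estimates. We deduce it from the
classical interior estimate for an equation with constant coefficients. A Hardy-type
summation carries that estimate to the boundary, and a resolvent approximation transfers
it to $u$. Both steps rest on the maximum principle. The proof needs only interior
$C^{1,1}$ estimates, a $C^{1,1}$ boundary and Lipschitz boundary data. Our inequality has
an additive constant that is absent from the original statement, and an example shows
that it cannot be omitted.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and let $n\le p<\infty$. This paper
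concerns the $W^{2,p}$ regularity, up to the boundary, of viscosity solutions of
\begin{equation}\label{E1}
\left\{\begin{array}{rclcl}
F(D^2u,Du,u,x)&=&f(x)&\text{in}&\Omega,\\
\beta(x)\cdot Du+\gamma(x)u&=&g(x)&\text{on}&\partial\Omega.
\end{array}\right.
\end{equation}
The operator $F$ is uniformly elliptic but need not be convex or concave. Its good
behaviour is prescribed only at infinity in the space $\Sym$ of symmetric matrices.

\begin{definition}[{\bf Recession operator}]
The recession operator of $F$, when it exists, is
\begin{equation}\label{Rec}
F^\sharp(X,x)=\lim_{\tau\to0^+}\tau F(\tau^{-1}X,0,0,x),\qquad X\in\Sym,\ x\in\Omega.
\end{equation}
It is positively homogeneous of degree one in $X$.
\end{definition}

For instance, a bounded perturbation of a Bellman operator may be neither convex nor
concave, while its recession operator is still a Bellman operator. Bessa, da Silva,
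Frederico and Ricarte \cite[Theorem 1.2]{BSFR} showed that $C^{1,1}$ estimates for
$F^\sharp$ lead to global $W^{2,p}$ estimates for \eqref{E1}. Our purpose is to give a
simpler proof of their theorem.

\subsection{Assumptions and main result}

We write $x=(x',x_n)$. For the open ball $\B_r(x)$ we put
$\B_r^+(x)=\B_r(x)\cap\{x_n>0\}$ and $\T_r(x)=\B_r(x)\cap\{x_n=0\}$, and we omit the
centre when it is the origin. The operator norm of a matrix is $\|X\|$, and
$\mathscr P^\pm_{\lambda,\Lambda}$ are the Pucci operators.

\begin{enumerate}
\item[(A1)] ({\bf Structure}) $F$ is continuous, $F(0,0,0,x)=0$, and
\[
F(X,\zeta,t,x)-F(Y,\zeta',t',x)\le
\mathscr P^+_{\lambda,\Lambda}(X-Y)+\sigma|\zeta-\zeta'|+\xi|t-t'|
\]
for all values of the arguments. The lower bound with $\mathscr P^-_{\lambda,\Lambda}$
follows by symmetry.

\item[(A2)] ({\bf Data}) $\partial\Omega\in C^{1,1}$, $f\in L^p(\Omega)$ and
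$\beta,\gamma,g\in C^{0,1}(\partial\Omega)$. Moreover $|\beta|\le1$ and
$\beta\cdot\nu\ge\mu_0>0$, where $\nu$ is the inner unit normal.

\item[(A3)] ({\bf Coefficients}) Put
$\psi(x,y)=\sup_X|F^\sharp(X,x)-F^\sharp(X,y)|/(1+\|X\|)$. There are
$\hat\alpha\in(0,1)$ and $\theta_0,r_0>0$ such that
\[
\Big(\frac1{|\Omega\cap\B_r(y)|}\int_{\Omega\cap\B_r(y)}\psi(x,y)^p\,dx\Big)^{1/p}
\le\theta_0r^{\hat\alpha}\qquad\text{for } y\in\Omega,\ 0<r\le r_0 .
\]

\item[(A4)] ({\bf Recession operator}) The limit \eqref{Rec} exists, uniformly for
$\|X\|\le1$ and $x\in\Omega$. In other words, for every $\delta>0$,
\[
K(\delta):=\sup_{X,\,x}\big(|F(X,0,0,x)-F^\sharp(X,x)|-\delta\|X\|\big)<\infty .
\]
For each $y\in\Omega$, every bounded viscosity solution of $F^\sharp(D^2h,y)=0$ in $\B_1$
satisfies
\begin{equation}\label{C11}
\|h\|_{C^{1,1}(\B_{1/2})}\le C_1\|h\|_{L^\infty(\B_1)} .
\end{equation}
\end{enumerate}

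A constant is \emph{universal} if it depends only on $n$, $p$, $\lambda$, $\Lambda$,
$\sigma$, $\xi$, $\mu_0$, $\hat\alpha$, $\theta_0$, $r_0$, $C_1$, the Lipschitz norms of
$\beta$ and $\gamma$, and the diameter and $C^{1,1}$ character of $\Omega$.

\begin{theorem}[{\bf Global $W^{2,p}$ estimate}]\label{T1}
Let $n\le p<\infty$ and assume {\rm(A1)--(A4)}. There are universal constants
$C,\delta>0$ such that every $L^p$-viscosity solution $u\in C^0(\overline\Omega)$ of
\eqref{E1} belongs to $W^{2,p}(\Omega)$ and satisfies
\begin{equation}\label{main}
\|u\|_{W^{2,p}(\Omega)}\le C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{L^p(\Omega)}
+\|g\|_{C^{0,1}(\partial\Omega)}+K(\delta)\big).
\end{equation}
\end{theorem}

\begin{remark}[{\bf Relation to the statement in \cite{BSFR}}]\leavevmode
\begin{enumerate}
\item[(i)] There one assumes $\partial\Omega\in C^{2,\alpha}$,
$\beta,\gamma,g\in C^{1,\alpha}$, $\gamma\le0$ and $f$ continuous, which is more than
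(A2). As we put no sign condition on $\gamma$, the opposite orientation of $\nu$ is
covered by changing the signs of $\beta$, $\gamma$ and $g$.

\item[(ii)] Hypothesis (A4) of \cite{BSFR} asks for $C^{1,1}$ estimates up to the
boundary and displays the one in a half ball. The interior estimate \eqref{C11} is used
there too, through the results quoted from \cite{PT}, and the sequel \cite{Bessa} lists
the two estimates separately as (H4) and (H5). We keep only the interior one.

\item[(iii)] The uniformity of the limit \eqref{Rec} enters \cite{BSFR} as Lemma 2.10,
and Remark 2.11 there lets the constant depend on its modulus. We list it as a hypothesis
because the theorem fails without it (Example \ref{ex2}).

\item[(iv)] The inequality in \cite{BSFR} has no term $K(\delta)$. This term is zero if
$F(\cdot,0,0,x)$ is positively homogeneous. In general it can be absorbed, on replacing
$C$ by $C(1+K(\delta))$, whenever the three norms on the right of \eqref{main} add up to
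at least $1$. For small data the inequality without $K(\delta)$ is false, even if $C$ may
depend on $F$ in any way (Example \ref{ex1}).
\end{enumerate}
\end{remark}

\subsection{Strategy of the proof}

A change of variables turns \eqref{E1} locally into
\begin{equation}\label{ineq}
|G(D^2u)|\le\varepsilon\big(\|D^2u\|+|Du|\big)+f\quad\text{in }\{x_n>0\},
\qquad\partial_nu=0\quad\text{on }\{x_n=0\},
\end{equation}
where $G$ is a frozen recession operator and $\varepsilon$ is small. Two steps remain.

The first is a $W^{2,p}$ estimate for the model problem $G(D^2v)=\phi$, $\partial_nv=0$.
Consider $r^{-2}$ times the distance from $v$ to affine functions on a half ball of radius
$r$. When $r$ is replaced by $\theta r$, this quantity grows at most by a factor
$C\theta^{-s}$, with $s>0$ as small as we wish, plus a term due to $\phi$. The
corresponding boundary layer becomes thinner, which gains a factor $\theta^{1/p}$ in
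$L^p$. So the interior estimates can be summed over the layers.

The second step is to absorb the term $\varepsilon\|D^2u\|$. This would be immediate if we
knew that $u\in W^{2,p}$. As we do not, we solve
\[
G(D^2v_k)=k(v_k-u),\qquad\partial_nv_k=0 .
\]
The first step bounds $D^2v_k$ in $L^p$ by $k(v_k-u)$. The maximum principle bounds
$k(v_k-u)$ in $L^p$ by $f+\varepsilon(\|D^2v_k\|+|Dv_k|)$. Thus the absorption can be
done on $v_k$, uniformly in $k$, and $v_k\to u$.

\subsection{Hessian estimates in non-divergence form: earlier work}

Interior $W^{2,p}$ estimates are due to Caffarelli \cite{Caf,CC} for $p>n$, and Escauriaza
\cite{Esc} extended the range below $n$. Winter \cite{Win} treated the Dirichlet problem.
Operators that are regular only at infinity were studied by Krylov \cite{Kry13}, Pimentel
and Teixeira \cite{PT}, Byun, Oh and Wang \cite{BOW}, and da Silva and Ricarte \cite{dSR}.
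For oblique conditions, Byun and Han \cite{BH} settled the convex case, and Zhang, Zheng
and Zuo \cite{ZZZ} an asymptotically regular one.

The proof in \cite{BSFR}, like that in \cite{BH}, rebuilds Caffarelli's argument at the
boundary. It uses an approximation lemma proved by compactness, a boundary decay estimate
for the sets where no paraboloid touches $u$, and an iteration with the
Calder\'on--Zygmund decomposition. Further steps treat lower order terms and discontinuous
$f$, and the interior theorem of \cite{PT} is quoted. Variants of this scheme appear in
\cite{Bessa} and in the recent preprint \cite{Lor}. None of these steps is needed here.
The only Hessian estimate we quote is the interior one for $G(D^2v)=\phi$, which involves
no boundary, no dependence on $x$ and no recession limit.

Several of our ingredients have a history. Li, Li and Zhang \cite{LLZ} obtained boundary
$W^{2,p}$ estimates for the Dirichlet problem by summing interior ones over Whitney cubes,
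and this is the closest precedent for our first step. The observation that the normal
derivative solves a Dirichlet problem is taken from Milakis and Silvestre \cite{MS}, who
also use even reflection. Dong and Li \cite{DL} reduce oblique problems for linear and
Bellman equations to a Neumann problem in a half space. The functions $v_k$ come from the
resolvent (Yosida) regularization of semigroup theory, and Lemma \ref{res} is a local
viscosity form of Krylov's $L^p$ resolvent bound \cite[Chapter 3]{Kry87}. The absorption
over balls follows Simon \cite{Sim}. We do not know of an earlier use of the resolvent to
prove Sobolev regularity for asymptotically regular equations.

Section \ref{S2} states the quoted results and studies the resolvent. Section \ref{S3}
proves Theorem \ref{T1}. Section \ref{S4} contains the two examples.

\section{Preliminaries and auxiliary results}\label{S2}

\begin{definition}[{\bf $L^p$-viscosity solutions}]\label{visc}
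Let $U$ be open and let $\Gamma$ be a relatively open, possibly empty, $C^{1,1}$ part of
$\partial U$. A function $u\in C^0(U\cup\Gamma)$ is a \emph{subsolution} of $F=f$ in $U$,
$\beta\cdot Du+\gamma u=g$ on $\Gamma$, if the following holds. Whenever $\B$ is a ball,
$\eta>0$, and $\varphi\in W^{2,p}(\B)$ satisfies
\[
F(D^2\varphi,D\varphi,u,x)\le f-\eta\ \text{ a.e. in }\B\cap U,\qquad
\beta\cdot D\varphi+\gamma u\le g-\eta\ \text{ a.e. on }\B\cap\Gamma,
\]
the function $u-\varphi$ has no local maximum in $\B\cap(U\cup\Gamma)$. Supersolutions are
defined symmetrically, and a solution is both.
\end{definition}

On $\Gamma$, $D\varphi$ is a trace. A solution in the sense of
\cite[Definition 2.2]{BSFR}, where values of derivatives of $W^{2,p}$ functions are read
as essential limits, is a solution in this sense. Differential inequalities are meant as in
Definition \ref{visc} unless we write ``a.e.'' We use two standard interior facts from
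\cite{CCKS}. For $W^{2,p}_{\rm loc}$ functions, an inequality holds in the viscosity sense
if and only if it holds a.e. For continuous data, it suffices to test with $C^2$ functions.

A \emph{model operator} is a function $G:\Sym\to\R$ that is positively homogeneous of
degree one, satisfies $G(X)-G(Y)\le\mathscr P^+_{\lambda,\Lambda}(X-Y)$, and has the
estimate \eqref{C11} for solutions of $G(D^2h)=0$. Until the proof of Theorem \ref{T1}, $G$
is a fixed model operator and $C$ depends only on $n,p,\lambda,\Lambda,C_1$. We set
\[
\Lop w=\mathscr P^+_{\lambda/2,\,2\Lambda}(D^2w)+|Dw| .
\]
This operator is subadditive, positively homogeneous and invariant under reflections.
Auxiliary problems will be solved in the spherical cap $\D=\B_2^+(-e_n)$, whose flat face
is $\T=\T_{\sqrt3}$. Note that $\B_1^+\subset\D\subset\B_2^+$.

We quote three results. They hold for every $p\in[n,\infty)$. For the first, see
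\cite[Proposition 3.3]{CCKS}, and \cite{Esc,Fok,KS} for the exponent $q$.

\begin{theorem}[{\bf ABP estimate}]\label{ABP}
Let $U$ be an open subset of a ball of radius $r\le2$ and let $H\in L^p(U)$. If
$w\in C^0(\overline U)$ satisfies $\Lop w\ge-H$ in $U$ and $w\le0$ on $\partial U$, then
\[
\sup_Uw\le Cr^{2-n/p}\|H\|_{L^p(U)} .
\]
There is $q=q(n,\lambda,\Lambda)\in(1,n)$ such that, for $H\in C^0(\overline U)$, this
inequality also holds with $q$ in place of $p$.
\end{theorem}

The second is the theorem of Caffarelli \cite[Theorem 7.1]{CC} and Escauriaza \cite{Esc}
for constant coefficients. In the form below it is contained in \cite[Theorem 1.7]{LZ15}.

\begin{theorem}[{\bf Interior estimate}]\label{int}
Let $\phi$ be bounded and continuous, and let $v$ be a bounded viscosity solution of
$G(D^2v)=\phi$ in $\B_1$. Then $v\in W^{2,p}(\B_{1/2})$ and
\[
\|v\|_{W^{2,p}(\B_{1/2})}\le C\big(\|v\|_{L^\infty(\B_1)}+\|\phi\|_{L^p(\B_1)}\big).
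\]
\end{theorem}

The third uses only uniform ellipticity. See \cite[Theorems 3.3 and 1.2]{LZ18}, and also
\cite{MS}.

\begin{theorem}[{\bf Solvability of the model problem}]\label{neu}
For $\phi\in C^0(\overline\D)$ and continuous Dirichlet data on $\partial\D\setminus\T$,
the problem
\begin{equation}\label{model}
G(D^2v)=\phi\ \text{ in }\D,\qquad\partial_nv=0\ \text{ on }\T
\end{equation}
has a unique viscosity solution $v\in C^0(\overline\D)$, in the sense of $C^2$ test
functions. It belongs to $C^1(\D\cup\T)$ and satisfies the Neumann condition pointwise.
For each compact $Z\subset\D\cup\T$,
\[
\sup_Z|Dv|\le C_Z\big(\|v\|_{L^\infty(\D)}+\|\phi\|_{L^\infty(\D)}\big).
\]
\end{theorem}

By a solution of \eqref{model} we always mean such a function. By Theorem \ref{int} it lies
in $W^{2,t}_{\rm loc}(\D)$ for every $t<\infty$, and so it solves the equation a.e.

\begin{lemma}[{\bf Reflection}]\label{refl}
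Let $U$ be open and symmetric about $\{x_n=0\}$. Let $w\in C^0(U)$ and $H\in L^p(U)$ be even
in $x_n$. If $w$ is a subsolution of $\Lop w=H$ in $U\cap\{x_n>0\}$, $\partial_nw=0$ on
$U\cap\{x_n=0\}$, then $\Lop w\ge H$ in $U$.
\end{lemma}

\begin{proof}
Suppose that $w-\varphi$ has a local maximum at $z$ and that $\Lop\varphi\le H-\eta$ a.e.
near $z$. By the hypothesis and symmetry, $z_n=0$. The even part of $\varphi$ has the same
two properties. So we may assume that $\varphi$ is even, and then $\partial_n\varphi=0$ on
$\{x_n=0\}$. After adding a small multiple of $|x-z|^2$ to $\varphi$ and halving $\eta$, we
may assume that the maximum is strict. For small $t>0$ the function $w-(\varphi-tx_n)$ then
has a local maximum near $z$ relative to $\{x_n\ge0\}$. But $\varphi-tx_n$ satisfies both
strict inequalities in Definition \ref{visc}, a contradiction.
\end{proof}

\begin{corollary}[{\bf Maximum principle in the cap}]\label{cap}
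Let $w\in C^0(\overline\D)\cap C^1(\D\cup\T)\cap W^{2,n+1}_{\rm loc}(\D)$ and
$H\in C^0(\overline\D)$. Suppose that $\Lop w\ge-H$ a.e. in $\{w>0\}$, $\partial_nw\ge0$ on
$\T$, and $w\le0$ on $\partial\D\setminus\T$. Then $w\le C\|H\|_{L^q(\D)}$.
\end{corollary}

\begin{proof}
Use Definition \ref{visc} with exponent $n+1$. Test functions are then $C^1$, so the
pointwise boundary inequality implies the viscosity one. Extend $w$ and $H$ evenly, and
apply Lemma \ref{refl} and Theorem \ref{ABP} in $U=\{w>0\}$.
\end{proof}

\subsection{Approximation by the resolvent}

\begin{lemma}[{\bf Existence}]\label{exist}
For $u\in C^0(\overline\D)$ and $k>0$ there is a solution $v$ of \eqref{model} with
$\phi=k(v-u)$ and $|v|\le\|u\|_{L^\infty(\D)}$.
\end{lemma}

\begin{proof}
Let $\mathcal S\phi$ be the solution of \eqref{model} that vanishes on
$\partial\D\setminus\T$. Corollary \ref{cap} shows that $\mathcal S$ is continuous on
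$C^0(\overline\D)$ and that $|\mathcal S\phi|\le C\|\phi\|_\infty(4-|x+e_n|^2)$. Together
with the gradient bound in Theorem \ref{neu}, this shows that $\mathcal S$ is compact. If
$v=t\mathcal S(k(v-u))$ with $0\le t\le1$, then $G(D^2v)=tk(v-u)$. Corollary \ref{cap},
applied to $\pm v-\|u\|_\infty$ with $H=0$, gives $|v|\le\|u\|_\infty$. Schaefer's fixed
point theorem now provides $v$.
\end{proof}

\begin{lemma}[{\bf Resolvent estimate}]\label{res}
Let $k>0$, $0<r\le1$ and $0\le H\in L^p(\B_{2r})$. If $w$ is bounded and continuous and
$\Lop w\ge kw-H$ in $\B_{2r}$, then
\[
k\|w^+\|_{L^p(\B_r)}\le C\big(\|H\|_{L^p(\B_{2r})}+r^{n/p-2}\|w\|_{L^\infty(\B_{2r})}\big),
\]
with $C$ independent of $k$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Fix a smooth $\chi:\R^n\to[0,1]$ that equals $0$ in $\B_1$ and
$1$ outside $\B_{3/2}$. Fix $C_0>0$ such that $\Lop[\chi(\cdot/\rho)]\le C_0\rho^{-2}$ for
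$0<\rho\le1$. Replacing $w$ by $w-\|w\|_\infty\chi$ and $H$ by $H+C_0\|w\|_\infty$, we may
assume that $w^+$ has compact support in $\B_2$. Extend $w^+$ and $H$ by zero, and put
$m_\rho(x)=\sup_{\B_\rho(x)}w^+$.

For $x\in\R^n$ and $0<\rho\le1$ consider
\[
W(y)=w^+(y)-m_{2\rho}(x)\Big[\chi\Big(\frac{y-x}\rho\Big)+\frac{C_0}{k\rho^2}\Big].
\]
We have $W\le0$ on $\partial\B_{2\rho}(x)$. In the open set $\B_{2\rho}(x)\cap\{W>0\}$ we
have $kw>C_0\rho^{-2}m_{2\rho}(x)$, and hence $\Lop W\ge-H$. Theorem \ref{ABP} gives
\[
m_\rho(x)\le\frac{C_0}{k\rho^2}\,m_{2\rho}(x)+C\rho^{2-n/p}\|H\|_{L^p(\B_{2\rho}(x))}.
\]
Take $L^p(\R^n)$ norms in $x$. By Fubini's theorem the last term contributes
$C\rho^2\|H\|_p$. A ball of radius $2\rho$ is covered by $J=J(n)$ balls of radius $\rho$, so
$\|m_{2\rho}\|_p\le J\|m_\rho\|_p<\infty$. If $k\ge2JC_0$, the choice $\rho^2=2JC_0/k$ yields
$\|w^+\|_p\le\|m_\rho\|_p\le Ck^{-1}\|H\|_p$. If $k<2JC_0$, the lemma is trivial.
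\end{proof}

\section{\texorpdfstring{$W^{2,p}$}{W2p} estimates: Proof of Theorem \ref{T1}}\label{S3}

The theorem will follow from a local statement. We say that $u$ satisfies \eqref{ineq} if it
is a subsolution of $G(D^2u)+\varepsilon(\|D^2u\|+|Du|)=-f$ and a supersolution of
$G(D^2u)-\varepsilon(\|D^2u\|+|Du|)=f$, each with the Neumann condition. Below, $a=0$ is the
boundary case. The choice $a=e_n/2$, for which $\T_{1/2}(a)$ is empty, is the interior case.

\begin{proposition}[{\bf Local estimate}]\label{flat}
There is $\varepsilon=\varepsilon(n,p,\lambda,\Lambda,C_1)>0$ with the following property.
Let $a\in\{0,e_n/2\}$ and $0\le f\in L^p(\B^+_{1/2}(a))$. If
$u\in C^0(\overline{\B^+_{1/2}(a)})$ satisfies \eqref{ineq} in
$\B^+_{1/2}(a)\cup\T_{1/2}(a)$, then $u\in W^{2,p}(\B^+_{1/32}(a))$ and
\[
\|u\|_{W^{2,p}(\B^+_{1/32}(a))}\le CM,\qquad
M:=\|u\|_{L^\infty(\B^+_{1/2}(a))}+\|f\|_{L^p(\B^+_{1/2}(a))}.
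\]
\end{proposition}

We first study the model problem. For $z\in\{x_n=0\}$ let
\[
\omega_v(z,r)=\inf_\ell\|v-\ell\|_{L^\infty(\B_r^+(z))},
\]
where $\ell$ runs over the affine functions of $x'$ alone. Subtracting such a function
preserves \eqref{model}. Throughout this section, $s=1/(2p)$.

\begin{lemma}[{\bf Decay at the boundary}]\label{decay}
If $h$ solves \eqref{model} with $\phi=0$, then
$\omega_h(0,r)\le Cr^{2-s}\|h\|_{L^\infty(\D)}$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Assume $|h|\le1$. By Theorem \ref{neu}, $\partial_nh$ is continuous and bounded by $C$ on
$\overline{\B^+_{3/4}}$, and it vanishes on $\T$. The difference quotients of $h$ satisfy
$\mathscr P^-_{\lambda,\Lambda}(D^2\,\cdot)\le0\le\mathscr P^+_{\lambda,\Lambda}(D^2\,\cdot)$,
and so does their locally uniform limit $\partial_nh$. For $z\in\T_{1/4}$ and
$m=n\Lambda/\lambda$, the function $b(x)=4^m-|x-z+e_n/4|^{-m}$ satisfies
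$\mathscr P^+_{\lambda,\Lambda}(D^2b)<0$ and $b\ge0$ in $\B^+_{1/2}(z)$, and $b\ge1$ on the
curved part of the boundary. Hence $|\partial_nh|\le Cb$ in $\B^+_{1/2}(z)$. Taking
$z=(x',0)$, we get
\begin{equation}\label{normal}
|\partial_nh(x)|\le Cx_n\qquad\text{in }\B^+_{1/4}.
\end{equation}

Let $0<r,\theta\le1/4$. Applying \eqref{C11} to $h-\ell$ in $\B_{r/2}(re_n/2)\subset\B_r^+$,
we find $\|D^2h\|\le Cr^{-2}\omega_h(0,r)$ in $\B_{r/4}(re_n/2)$. So for $|x'|<\theta r$ the
function $h(x',r/2)$ is within $C\theta^2\omega_h(0,r)$ of an affine function of $x'$. By
\eqref{normal}, $|h(x)-h(x',r/2)|\le Cr^2$ in $\B^+_{\theta r}$. Therefore
\[
\omega_h(0,\theta r)\le C\theta^2\omega_h(0,r)+Cr^2 .
\]
Fix $\theta$ with $C\theta^s\le1/2$. Then $d(r)=r^{s-2}\omega_h(0,r)$ satisfies
$d(\theta r)\le\frac12d(r)+C$ for $r\le1/4$. Since $d\le C$ on $[\theta/4,1]$, it follows
that $d\le C$ on $(0,1]$.
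\end{proof}

\begin{lemma}[{\bf Estimate for the model problem}]\label{mod}
Let $v$ solve \eqref{model}, and extend $v$ and $\phi$ evenly in $x_n$. Then
$v\in W^{2,p}_{\rm loc}(\B_1)$, and whenever $\B_{2r}(x)\subset\B_1$,
\[
\|D^2v\|_{L^p(\B_r(x))}\le C\big(r^{n/p-2}\|v\|_{L^\infty(\B_{2r}(x))}
+\|\phi\|_{L^p(\B_{2r}(x))}\big).
\]
\end{lemma}

\begin{proof}
The extension of $v$ is $C^1$. By Theorem \ref{int}, scaling and covering, it therefore
suffices to prove, using the equation only in $\B_1^+\cup\T_1$, that
\begin{equation}\label{half}
\|D^2v\|_{L^p(\B^+_{1/8})}\le C\big(\|v\|_{L^\infty(\B_1^+)}+\|\phi\|_{L^p(\B_1^+)}\big).
\end{equation}

\emph{Step 1: one scale.} Let $z_n=0$ and $\B_r(z)\subset\B_1$, and let $\ell$ be an affine
function of $x'$. Let $h$ solve the homogeneous model problem in the cap
$z+\frac r2\D\subset\B_r^+(z)$, with $h=v-\ell$ on the curved part of the boundary. After
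scaling, Corollary \ref{cap} gives
\[
|h|\le\|v-\ell\|_{L^\infty(\B_r^+(z))},\qquad
|v-\ell-h|\le Cr^{2-n/q}\|\phi\|_{L^q(\B_r^+(z))}.
\]
Apply Lemma \ref{decay} to $h$ and take the infimum over $\ell$. For $0<\theta\le1/2$ we obtain
\begin{equation}\label{one}
\omega_v(z,\theta r)\le C\theta^{2-s}\omega_v(z,r)+Cr^{2-n/q}\|\phi\|_{L^q(\B_r^+(z))}.
\end{equation}

\emph{Step 2: summation over layers.} On $Q=\{|x'|<\frac12,\ 0<x_n\le\frac14\}$ define
\[
E(x)=x_n^{-2}\,\omega_v\big((x',0),2x_n\big),\qquad
\Phi=\big(\mathcal M(|\phi|^q\mathbf 1_{\B_1^+})\big)^{1/q},
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $q<p$, we have
$\|\Phi\|_p\le C\|\phi\|_{L^p(\B_1^+)}$. Since $\B_{2x_n}((x',0))\subset\B_{3x_n}(x)$,
inequality \eqref{one} gives
\[
E(x',\theta x_n)\le C\theta^{-s}E(x)+C\theta^{-2}\Phi(x)\qquad\text{in }Q.
\]
Let $Q_j=\{x\in Q:\theta^{j+1}<4x_n\le\theta^j\}$ for $j\ge0$. The map
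$x\mapsto(x',\theta x_n)$ sends $Q_j$ onto $Q_{j+1}$ and has Jacobian $\theta$. Hence
\[
\|E\|_{L^p(Q_{j+1})}\le C\theta^{1/p-s}\|E\|_{L^p(Q_j)}+C\theta^{-2}\|\Phi\|_{L^p(Q_j)}.
\]
As $s<1/p$, we can fix $\theta$ with $C\theta^{1/p-s}\le1/2$. Take $\ell^p$ norms over
$0\le j\le j_0$, absorb, and let $j_0\to\infty$. The result is
\begin{equation}\label{hardy}
\|E\|_{L^p(Q)}\le2\|E\|_{L^p(Q_0)}+C\|\Phi\|_p
\le C\big(\|v\|_{L^\infty(\B_1^+)}+\|\phi\|_{L^p(\B_1^+)}\big).
\end{equation}

\emph{Step 3: the Hessian.} For $x\in Q$ apply Theorem \ref{int} to $v-\ell$ in
$\B_{x_n/2}(x)\subset\B^+_{2x_n}((x',0))$, and take the infimum over $\ell$:
\[
x_n^{-n}\int_{\B_{x_n/4}(x)}\|D^2v\|^p\,dy\le CE(x)^p+Cx_n^{-n}\int_{\B_{x_n/2}(x)}|\phi|^p\,dy .
\]
Integrate over $x\in Q$ and exchange the integrals. If $y\in\B^+_{1/8}$ and $|x-y|<y_n/5$,
then $x\in Q$ and $y\in\B_{x_n/4}(x)$. So the left side is at least
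$C^{-1}\int_{\B^+_{1/8}}\|D^2v\|^p$. If $y\in\B_{x_n/2}(x)$, then $|x-y|<y_n$ and
$x_n>2y_n/3$. So the last term is at most $C\int_{\B_1^+}|\phi|^p$. Now \eqref{hardy} gives
\eqref{half}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{flat}}]
Let $\varepsilon\le\min\{1,\lambda/2\}$ and write $\B=\B_{1/2}(a)\subset\B_1$. Extend $u$
continuously to $\overline\D$ without increasing its sup norm. For $k>0$ let $v=v_k$ be given
by Lemma \ref{exist}, and put $w=u-v$. Then $|v|\le M$, $|w|\le2M$ and $G(D^2v)=-kw$ in $\D$.
Extend all functions evenly in $x_n$, and set
\[
H=f+\varepsilon\big(\|D^2v\|+|Dv|\big).
\]

By Lemma \ref{mod}, $v\in W^{2,p}_{\rm loc}(\B_1)$, and $\partial_nv=0$ on $\T$. So if
$\varphi$ is a test function for $w$, then $v+\varphi$ is a test function for $u$ with the same
normal derivative. Moreover, a.e. in $\B\cap\{x_n>0\}$,
\[
G(D^2(v+\varphi))+\varepsilon\big(\|D^2(v+\varphi)\|+|D(v+\varphi)|\big)+f
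\le\Lop\varphi-kw+H .
\]
Hence $w$ is a subsolution of $\Lop w=kw-H$ with the Neumann condition. Testing $u$ from below
with $v-\varphi$ gives the same for $-w$. Using Lemma \ref{refl} if $a=0$, we conclude that
$\Lop(\pm w)\ge k(\pm w)-H$ in $\B$. By Lemma \ref{res},
\begin{equation}\label{kw}
k\|w\|_{L^p(\B_r(x))}\le C\big(\|H\|_{L^p(\B_{2r}(x))}+r^{n/p-2}M\big)
\qquad\text{if }\overline{\B_{2r}(x)}\subset\B .
\end{equation}

Put $N(x,r)=r^{2-n/p}\|D^2v\|_{L^p(\B_r(x))}$, and let $N^*$ be the supremum of $N(x,r)$ over
all $x,r$ with $\B_{8r}(x)\subset\B$. By Lemma \ref{mod}, $N^*$ is finite. Combine
Lemma \ref{mod}, inequality \eqref{kw} for the radius $2r$, and the interpolation inequality
\[
\|Dv\|_{L^p(\B_{4r}(x))}\le Cr\|D^2v\|_{L^p(\B_{4r}(x))}+Cr^{n/p-1}M .
\]
This gives, with $C$ independent of $k$,
\[
N(x,r)\le CM+C\varepsilon N(x,4r)\qquad\text{if }\B_{8r}(x)\subset\B .
\]
The ball $\B_{4r}(x)$ is covered by $C(n)$ balls $\B_{r/2}(y)$ with $y\in\B_{4r}(x)$, and each of
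them has $\B_{4r}(y)\subset\B$. Thus $N(x,4r)\le CN^*$, and $N^*\le CM+C\varepsilon N^*$. Fixing
$\varepsilon$ small, we get $N^*\le CM$.

Consequently $\|v_k\|_{W^{2,p}(\B_{1/16}(a))}\le CM$ for all $k$. Then \eqref{kw} gives
$\|u-v_k\|_{L^p(\B_{1/32}(a))}\le CM/k$. As $k\to\infty$, $v_k$ converges to $u$ weakly in
$W^{2,p}(\B_{1/32}(a))$, and the estimate follows.
\end{proof}

It remains to bring \eqref{E1} into the form \eqref{ineq}. From now on $C$ is universal.

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
\emph{Step 1: freezing the operator.} By homogeneity,
$|F^\sharp(X,x)-F^\sharp(X,y)|\le\psi(x,y)\|X\|$. Also $\psi\le C$ and
$\psi(x,y)\le\psi(z,x)+\psi(z,y)$. If $r=|x-y|\le r_0/2$, average the last inequality over
$z\in\Omega\cap\B_r(x)\subset\Omega\cap\B_{2r}(y)$ and use (A3). This gives
$\psi(x,y)\le C|x-y|^{\hat\alpha}$. So for $x,y\in\Omega$ and $0<\delta\le1$,
\begin{equation}\label{freeze}
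|F(X,\zeta,t,x)-F^\sharp(X,y)|\le\big(\delta+C|x-y|^{\hat\alpha}\big)\|X\|
+\sigma|\zeta|+\xi|t|+K(\delta).
\end{equation}

\emph{Step 2: straightening the boundary condition.} We use a standard extension operator. Fix a
smooth function $\varrho$ of integral one, supported in the unit ball of $\R^{n-1}$. For a
Lipschitz function $\kappa$ of $y'$ set
\[
\mathcal E\kappa(y)=y_n\int\kappa(y'-y_nz)\varrho(z)\,dz .
\]
Integration by parts gives
$D\mathcal E\kappa(y)=\int\kappa(y'-y_nz)\big(D\varrho,\ \varrho-\operatorname{div}(z\varrho)\big)\,dz$.
Hence, locally, $\|\mathcal E\kappa\|_{C^{1,1}}\le C\|\kappa\|_{C^{0,1}}$. On $\{y_n=0\}$ we have
$\mathcal E\kappa=0$ and $\partial_n\mathcal E\kappa=\kappa$.

Let $x_0\in\partial\Omega$. Let $P(y')$ parametrize $\partial\Omega$ near $x_0=P(0)$ as a graph
over its tangent plane, and put
\[
\Psi(y)=P(y')+\mathcal E[\beta\circ P](y),\qquad A=D\Psi(0).
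\]
The columns of $A$ are an orthonormal basis of the tangent plane and $\beta(x_0)$, so
$\|A\|+\|A^{-1}\|\le C$. Thus $\Psi$ is a $C^{1,1}$ diffeomorphism from a ball of universal radius
onto a neighbourhood of $x_0$. Since $\beta$ points inward, $\{y_n>0\}$ corresponds to $\Omega$ and
$\{y_n=0\}$ to $\partial\Omega$. For a function $\varphi$ defined near $x_0$ let
\[
\hat\varphi=\exp\big(\mathcal E[\gamma\circ P]\big)\,(\varphi\circ\Psi)-\mathcal E[g\circ P].
\]
The map $\varphi\mapsto\hat\varphi$ and its inverse preserve order, contact points and the class
$W^{2,p}$. By construction,
\begin{equation}\label{bc}
\partial_n\hat\varphi=(\beta\cdot D\varphi+\gamma\varphi-g)\circ\Psi\qquad\text{on }\{y_n=0\}.
\end{equation}
For small $r$, the chain rule gives, a.e. in $\B_r$,
\begin{equation}\label{chain}
\big\|(D^2\varphi)\circ\Psi-A^{-T}D^2\hat\varphi\,A^{-1}\big\|+|D\varphi|\circ\Psi
\le Cr\|D^2\hat\varphi\|+C\big(|D\hat\varphi|+|\hat\varphi|+\|g\|_{C^{0,1}}\big).
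\end{equation}

\emph{Step 3: conclusion.} Choose any $x_*\in\Psi(\B_r^+)$ and set
$G(X)=F^\sharp(A^{-T}XA^{-1},x_*)$. If $G(D^2h)=0$, then $h\circ A^{-1}$ solves
$F^\sharp(D^2\,\cdot,x_*)=0$. By (A4) and a covering, $G$ is a model operator whose constants are
universal and independent of $r$. By \eqref{freeze} and \eqref{chain}, a.e. in $\B_r^+$,
\begin{multline*}
\big|F(D^2\varphi,D\varphi,u,\cdot)\circ\Psi-G(D^2\hat\varphi)\big|
\le C(\delta+r^{\hat\alpha})\|D^2\hat\varphi\|\\
+C\big(|D\hat\varphi|+|\hat\varphi|+\|u\|_\infty+\|g\|_{C^{0,1}}\big)+K(\delta).
\end{multline*}
Apply this and \eqref{bc} to test functions $\hat\varphi$ that touch $\hat u$. Near the contact
point $\hat\varphi-\hat u$ and $\varphi-u$ are arbitrarily small, so they are absorbed by the
constant $\eta$ of Definition \ref{visc}. We find that, in the viscosity sense,
\[
|G(D^2\hat u)|\le C(\delta+r^{\hat\alpha})\|D^2\hat u\|+C|D\hat u|+\hat f\ \text{ in }\B_r^+,
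\qquad\partial_n\hat u=0\ \text{ on }\T_r,
\]
where $\hat f=|f|\circ\Psi+C(\|u\|_\infty+\|g\|_{C^{0,1}})+K(\delta)$.

Passing to $y\mapsto\hat u(ry)$ multiplies the coefficient of the gradient by $r$. So for small
universal $\delta$ and $r$, this function satisfies \eqref{ineq} with the $\varepsilon$ of
Proposition \ref{flat} and with $r^2\hat f(r\,\cdot)$ in place of $f$. The case $a=0$ of that
proposition bounds $\|u\|_{W^{2,p}(\Omega\cap\B_c(x_0))}$ by the right side of \eqref{main}, for a
universal $c>0$.

Finally, let $x_0\in\Omega$ have distance at least $c$ from $\partial\Omega$. Take $a=e_n/2$ and
$G=F^\sharp(\cdot,x_0)$. By \eqref{freeze}, Proposition \ref{flat} applies directly to
$y\mapsto u(x_0+r(y-a))$, again for small universal $\delta$ and $r$. We use the smaller of the two
values of $\delta$, and a finite covering of $\overline\Omega$ completes the proof.
\end{proof}

\section{Final remarks: sharpness of the statement}\label{S4}

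We show that the term $K(\delta)$ and the uniformity in (A4) are both needed. In both examples
$F^\sharp$ is the Laplace operator, which has all the interior and boundary estimates required
in \cite{BSFR}.

Let $\Omega=\B_1\subset\R^2$, $p=14$, $\beta=\nu$, $\gamma=0$ and $f=0$. For $0\le\eta\le1$ put
$\rho=(|x|^2+\eta^2)^{1/2}$ and $u_\eta=x_1x_2\rho^{-1/7}$. Direct computation gives
\begin{align*}
m_\eta:=\partial_{12}u_\eta&=\rho^{-1/7}\Big(1-\frac{|x|^2}{7\rho^2}
+\frac{15x_1^2x_2^2}{49\rho^4}\Big)\ge\frac67\rho^{-1/7},\\
|\Delta u_\eta|&=\rho^{-1/7}\,\frac{|x_1x_2|}{7\rho^2}\Big(6-\frac{15|x|^2}{7\rho^2}\Big)
\le\frac37\rho^{-1/7}\le\frac{m_\eta}2 .
\end{align*}
The norms $\|u_\eta\|_{L^\infty(\Omega)}$ and $\|\partial_\nu u_\eta\|_{C^2(\partial\Omega)}$ are
bounded uniformly in $\eta$. On the other hand, $\|m_\eta\|_{L^p(\Omega)}\to\infty$ as $\eta\to0$,
and $m_0\notin L^p(\Omega)$. For $t>0$ define
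\[
R_{\eta,t}(X,x)=\frac{\Delta u_\eta(x)}{m_\eta(x)}\,
\Big(tm_\eta(x)-2\,|X_{12}-tm_\eta(x)|\Big)^+ .
\]
This function is $1$-Lipschitz in $X_{12}$ and is bounded by $tm_\eta/2$. It vanishes unless
$tm_\eta/2<X_{12}<3tm_\eta/2$, and $R_{\eta,t}(tD^2u_\eta(x),x)=t\Delta u_\eta(x)$.

\begin{example}[{\bf The additive constant is needed}]\label{ex1}
Choose $t_j>0$ decreasing so fast that $t_j\max m_{1/j}\le2^{-j}$ and
$3t_{j+1}\max m_{1/(j+1)}<t_j\min m_{1/j}$. The functions $R_{1/j,t_j}$ then have disjoint supports.
The operator
\[
F(X,x)=\operatorname{tr}X-\sum_{j\ge1}R_{1/j,t_j}(X,x)
\]
satisfies (A1) with $\lambda=1/2$ and $\Lambda=3/2$, and $|F(X,x)-\operatorname{tr}X|\le1$. So
(A1)--(A4) hold. Each $t_ju_{1/j}$ is a smooth solution of \eqref{E1}, with
$g_j=t_j\partial_\nu u_{1/j}$, and
\[
\frac{\|t_ju_{1/j}\|_{W^{2,p}(\Omega)}}
{\|t_ju_{1/j}\|_{L^\infty(\Omega)}+\|g_j\|_{C^2(\partial\Omega)}}\longrightarrow\infty .
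\]
\end{example}

\begin{example}[{\bf Uniform convergence is needed}]\label{ex2}
Let $F(X,x)=\operatorname{tr}X-R_{0,1}(X,x)$, with $R_{0,1}(X,0)=0$. This operator is continuous,
because $m_0(x)\to\infty$ as $x\to0$, and it satisfies (A1). For every $x$ the limit \eqref{Rec}
exists and equals $\operatorname{tr}X$. The function $u_0\in W^{2,2}(\Omega)$ is smooth away from
the origin and solves the equation a.e. Hence it is an $L^p$-viscosity solution of \eqref{E1} with
smooth $g$. Yet $u_0\notin W^{2,p}(\Omega)$.
\end{example}

\end{document}
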